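\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage[left=3cm,right=3cm,top=1.5cm,bottom=1.5cm,includeheadfoot]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{^{\top}}

\title{Dynamic path analysis without independent errors - The models in which path tracing gives causal effects on survival}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In clinical survival trials with repeatedly measured mediators, dynamic path analysis decomposes a treatment effect by multiplying regression coefficients along paths. The existing causal justification requires an additive hazard and linear equations whose errors are independent of the past. This excludes the usual models for counts, recurrent events and positive biomarkers with level-dependent variability.
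We show that the path formula remains exact, with the coefficients found among the survivors, whenever the conditional cumulant generating function of each variable is affine in the past.
We further show that this is as far as the formula goes. For arbitrary non-negative variables and an arbitrary hazard, coefficients computed from the population at risk give the effects of all shift interventions, whatever additive risk is also present, if and only if the hazard is additive and the mechanisms are affine. Constant coefficients do so if and only if the errors are in addition independent.
Affine mechanisms are also necessary and sufficient for splitting the effect of a binary treatment between several mediators on which it acts. In continuous time, the condition singles out the affine processes among Markov mediators and the linear Hawkes processes among recurrent event mediators.
\end{abstract}

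\section{Introduction}
Trials with a time-to-event outcome usually collect much more than the event time. Biomarkers are measured at scheduled visits, and non-fatal events are recorded as they occur. Mediation analysis uses these data to ask along which routes a treatment acts. A difficulty peculiar to survival trials is that a mediator can only be studied among those still alive, and survival depends on both the treatment and the mediator.

Fosen and co-authors \citep{fosen,fosen2} introduced dynamic path analysis, with recurrent events as a motivating application. The method combines least squares regressions in the population at risk with the additive hazard model \citep{aalen89}, and multiplies the coefficients along paths. \citet{martinussen} studied its large sample behaviour, and \citet{lange} derived natural effects in the additive model for a normally distributed mediator measured once.

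The starting point of this paper is the causal interpretation given by \citet{stroh}. They consider finitely many variables, linked by linear equations with errors independent of the past, and an additive hazard. Their Theorem 1 states that shifting the equations changes the marginal hazard by a sum over paths of products of the structural coefficients. Their Proposition 1 states that survival leaves these coefficients unchanged. \citet{aalen20} recast the result in terms of separate treatment components \citep{robins,didelez}, again for sequential linear models with independent errors. Other work has treated identification by general g-formulas \citep{vansteelandt,mogensen}, order restricted estimation of the product of coefficients \citep{anevski}, and, by simulation, the related difference method \citep{denz}. It is also known that the collapsibility of the additive model \citep{collaps} does not protect against selection when effects are heterogeneous \citep{post}. We are not aware of a result that determines when path tracing is valid.

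Independence of the errors is a strong requirement, since it fails as soon as the variance of a mediator depends on the treatment or on its own past. One would like the formula to hold whenever the conditional means are linear. We show that this is false, and we find the exact condition. Call the mechanism of a variable \emph{affine} if the logarithm of its conditional Laplace transform is an affine function of the earlier variables. Our results are as follows.
\begin{itemize}
\item For affine mechanisms and an additive hazard the path formula is exact, provided the coefficients are those among the survivors (Theorem~\ref{thm:suff}). These are the coefficients that dynamic path analysis estimates. The theorem of \citet{stroh} is the case in which they are constant.
\item Starting from arbitrary mechanisms for non-negative variables and an arbitrary hazard, no path coefficients determined by the past can be exact outside this class (Theorem~\ref{thm:nec}). Here exactness must persist when an additive cause of failure is added.
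\item If the only interventions are on components of a binary treatment that acts on the mediators, dynamic path analysis is again exact precisely for affine mechanisms (Theorem~\ref{thm:comp}).
\item Corresponding statements hold in continuous time, for Markov processes and for recurrent events with arbitrary memory (Theorems~\ref{thm:markov} and~\ref{thm:hawkes}).
\end{itemize}

Affine models are not our invention. They are known as compound autoregressive models in discrete time \citep{car} and as affine processes in continuous time \citep{dfs}, and the backward recursion we use for their Laplace transforms is standard there. Its point process counterpart goes back to \citet{hawkes}, and the view of survival as exponential tilting is familiar from frailty theory \citep{hougaard}. Converse results are known for Markov interest rate models in which bond prices are assumed to be exponential-affine in the state \citep{duffiekan,filipovic}. Our contribution is the causal path formula for this class and the proofs that path tracing forces a model into it.

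Section~\ref{sec:dpa} recalls the method. Section~\ref{sec:collider} explains the role of survival in the simplest cases, and Section~\ref{sec:disc} contains a discussion. The general statements and all their proofs are in the appendix.

\section{Dynamic path analysis}\label{sec:dpa}
Let $X_1,\dots,X_n$ be variables in causal order, for example a treatment followed by successive measurements of one or more mediators, and let $T$ be the survival time. The additive model specifies the hazard as
\begin{equation}\label{add}
\alpha_t=\beta^0_t+\beta_t\tr X=\beta_t^0+\sum_k(\beta_t^k)\tr X_k ,
\end{equation}
where $\beta_t^k=0$ until $X_k$ has been measured. At time $t$ each $X_k$ is regressed on its predecessors among those at risk. We write $b_{k,j}(t)$ for the coefficient of $X_j$, and $B(t)$ for the strictly lower triangular matrix of these coefficients. If $X_i$ is raised by $V_i$, for $i=1,\dots,n$, the method predicts that the marginal hazard changes by
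\begin{equation}\label{path}
\beta_t\tr\{I-B(t)\}^{-1}V=\sum_{p\ge1}\ \sum_{i_1<\dots<i_p}(\beta_t^{i_p})\tr b_{i_p,i_{p-1}}(t)\cdots b_{i_2,i_1}(t)V_{i_1}.
\end{equation}
Each term belongs to a path $X_{i_1}\to\dots\to X_{i_p}\to T$. Cumulative effects are obtained by integrating over time.

\subsection{Parameter estimation}
The $b_{k,j}(t)$ are estimated by ordinary least squares in the risk set, and the integral of $\beta_t$ by Aalen's least squares estimator. We shall work with the corresponding population quantities, that is, with least squares coefficients under the distribution of $X$ given $T>t$. They are defined whether or not the fitted models are correct, and they are not changed by censoring that is independent of $(X,T)$. The question is when \eqref{path}, with these coefficients, equals the causal effect.

\section{Survival collider issue}\label{sec:collider}
\subsection{Affine mechanisms keep regressions linear under survival}
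Consider two scalar baseline variables, and put $\theta_k(t)=\int_0^t\beta_s^k\,\dd s$. Given $X_1=x$, survival to time $t$ reweights the distribution of $X_2$ by the factor $\exp\{-\theta_2(t)X_2\}$. The mean of $X_2$ among the survivors is therefore the derivative at $u=\theta_2(t)$ of
\[
\kappa(u\mid x)=-\log E[e^{-uX_2}\mid X_1=x].
\]
Suppose that $\kappa(u\mid x)=\phi(u)+\psi(u)x$. Then the regression among the survivors is linear, with slope $b(t)=\psi'(\theta_2(t))$. Moreover,
\[
-\log P(T>t\mid X_1=x)=\theta_0(t)+\phi(\theta_2(t))+\{\theta_1(t)+\psi(\theta_2(t))\}x .
\]
Differentiating in $t$, we see that a unit change in $x$ changes the hazard by $\beta_t^1+b(t)\beta_t^2$. Survival has altered the slope, and the altered slope is the one that the causal effect requires. Table~\ref{tab} gives some examples.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
$X_2$ given $X_1=x$ & $\psi(u)$ & Slope among survivors, $u=\theta_2(t)$\\
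\midrule
$bx$ plus an independent error & $bu$ & $b$\\
Poisson, mean $\mu+bx$ & $b(1-e^{-u})$ & $be^{-u}$\\
Gamma, shape $\mu+bx$, scale $\sigma$ & $b\log(1+\sigma u)$ & $b\sigma/(1+\sigma u)$\\
Binomial, $x$ trials, probability $p$ & $-\log(1-p+pe^{-u})$ & $pe^{-u}/(1-p+pe^{-u})$\\
\bottomrule
\end{tabular}
\caption{Affine mechanisms. Only the first has independent errors.}\label{tab}
\end{table}

In the Poisson case with constant coefficients, the total effect is $\beta^1+b\beta^2e^{-\beta^2t}$, whereas the structural coefficient would give $\beta^1+b\beta^2$. For a binary treatment with $b>0$ and $-b\beta^2<\beta^1<0$, the two eventually have opposite signs. The example also shows that, once errors are dependent, a treatment-mediator slope can decay through selection alone.

\subsection{A binary treatment and one indirect effect require no mediator model}\label{sec:one}
Let $A$ be a randomised binary treatment with components $a^D$ and $a^M$, in the sense of \citet{didelez}. The component $a^M$ determines the dynamics of a mediator process $M(t)$, which may be vector valued and is arbitrary apart from having finite means. Let the hazard be $\beta^0_t+\beta_t^Aa^D+\beta_t\tr M(t)$. The component $a^D$ multiplies all survival probabilities by the same number, so it does not affect the distribution of $M(t)$ among the survivors. Hence the marginal hazard under $(a^D,a^M)$ is
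\[
\beta^0_t+\beta^A_ta^D+\beta_t\tr E[M(t)\mid A=a^M,\,T>t].
\]
The direct effect is $\beta_t^A$. The indirect effect is $\beta_t\tr$ times the difference between the survivors' means in the two arms, and this difference is the least squares coefficient of $A$. This elementary observation gives the product formula of \citet{aalen20} without their model for the mediator. Restrictions arise when the indirect effect is to be divided further.

\subsection{Linear means are not sufficient}\label{sec:counter}
Let $X_1$ be a binary mediator affected by $A$, and let $X_2$ be binary with
\[
P(X_2=1\mid A=a,X_1=x)=p_0+p_Aa+p_1x,\qquad p_Ap_1\ne0,
\]
all probabilities lying in $(0,1)$. Every conditional mean is linear. The conditional Laplace transform $f(a,x)=1-(1-e^{-u})(p_0+p_Aa+p_1x)$ of $X_2$ satisfies
\[
f(0,0)f(1,1)-f(0,1)f(1,0)=-(1-e^{-u})^2p_Ap_1 ,
\]
so $\log f$ is not affine for $u>0$. By Theorem~\ref{thm:comp}, there are additive hazards for which dynamic path analysis divides the indirect effect incorrectly between $X_1$ and $X_2$, although every structural mean and the hazard are correctly specified.

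\section{Discussion}\label{sec:disc}
Two properties that coincide under independent errors have been separated here. One is that survival leaves the regression coefficients unchanged, and it holds only for independent errors. The other is that the coefficients among the survivors trace causal effects, and it holds for all affine models. The second is what dynamic path analysis needs. In practice this means that the regressions should be refitted in each risk set, and that their linearity among the survivors, which the affine model predicts at all times, is worth checking.

The results have limits. We assume throughout that the mechanisms and the hazard are causal, so that there is no unmeasured confounding. The necessity statements ask for exactness over a family of additive hazards, which may involve earlier as well as current values. Some such family is needed, since path tracing is trivially correct when the hazard does not depend on the variables. Our interventions isolate the sum over all paths that start at a given variable or with a given arrow; we do not claim that each individual long path corresponds to an intervention. Finally, the continuous-time results cover Markov processes and recurrent events, but not diffusions with general dependence on their past.

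\newpage
\appendix
\section*{APPENDIX: Causal interpretation of path tracing}
\section{The statistical model}
\subsection{Covariates}
The variable $X_k\in\R^{d_k}$ is generated at time $t_k$, where $0\le t_1\le\dots\le t_n<\tau$. Its \emph{mechanism} $q_k(\dd y\mid x_{<k})$ is its distribution given the earlier variables and survival to $t_k$. Let $P$ be the law of $X=(X_1,\dots,X_n)$ obtained by applying these mechanisms in turn, regardless of death. An intervention replaces some mechanisms and leaves the others, and the hazard function, as they are.

In each statement a family of laws, before and after intervention, is under consideration. We assume that $X$ has a finite mean under each of them. A set is \emph{negligible} if it is null under all of them, and \emph{a.e.} means outside a negligible set. Inequalities between vectors are coordinatewise.

\subsection{Hazards and the law of the survivors}
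The hazard $\alpha_t(X)\ge0$ depends only on the variables with $t_k\le t$, and $\Lambda_t=\int_0^t\alpha_s\,\dd s$ is finite for $t<\tau$. The law of the survivors and the marginal hazard are
\[
P_t(\dd x)=\frac{e^{-\Lambda_t(x)}P(\dd x)}{E[e^{-\Lambda_t}]},\qquad \bar\alpha_t=E_t[\alpha_t(X)].
\]
By Fubini's theorem, $-\log E[e^{-\Lambda_t}]=\int_0^t\bar\alpha_s\,\dd s$. We use this version of the marginal hazard at every $t$. The hazard is \emph{additive} if it has the form \eqref{add} a.e., with locally integrable coefficients of any sign. We then write $\theta_k(t)=\int_0^t\beta^k_s\,\dd s$.

\subsection{Regression coefficients among the survivors}
Define
\[
\kappa_k(u\mid x)=-\log\int e^{-u\tr y}q_k(\dd y\mid x),\qquad
q_k^u(\dd y\mid x)=e^{-u\tr y+\kappa_k(u\mid x)}q_k(\dd y\mid x).
\]
We call $q_k$ \emph{affine at $u$} if, for a.e.\ $x=x_{<k}$,
\begin{equation}\label{fin}
\int(1+|y|)e^{-u\tr y}q_k(\dd y\mid x)<\infty
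\end{equation}
and, for some coefficients not depending on $x$,
\begin{equation}\label{aff}
\kappa_k(u\mid x)=\phi_k(u)+\sum_{j<k}\psi_{k,j}(u)\tr x_j,\qquad
\int y\,q_k^u(\dd y\mid x)=r_{k,0}(u)+\sum_{j<k}r_{k,j}(u)x_j .
\end{equation}
A mechanism for a non-negative variable is called \emph{affine} if it is affine at every $u\ge0$. For this it suffices to check the first identity, since the second is its gradient in $u$ (Lemma~\ref{lem:cont}).

A mechanism has \emph{independent errors} if, for some constants $b_{k,j}$, the conditional law of $X_k-\sum_jb_{k,j}X_j$ given $X_{<k}=x$ is a.e.\ free of $x$. It is then affine wherever \eqref{fin} holds, with $\psi_{k,j}(u)=b_{k,j}\tr u$ and $r_{k,j}(u)=b_{k,j}$.

For an additive hazard put, successively for $k=n,\dots,1$,
\begin{equation}\label{rec}
\Theta_k(t)=\theta_k(t)+\sum_{l>k}\psi_{l,k}(\Theta_l(t)).
\end{equation}
The model is \emph{affine at time $t$} if each $q_k$ is affine at $\Theta_k(t)$.

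\begin{prop}\label{prop}
If the model is affine at time $t$, then $P_t$ is generated by the mechanisms $q_k^{\Theta_k(t)}$. In particular,
\begin{equation}\label{reg}
E_t[X_k\mid X_{<k}]=b_{k,0}(t)+\sum_{j<k}b_{k,j}(t)X_j,\qquad b_{k,j}(t)=r_{k,j}(\Theta_k(t)).
\end{equation}
For the shifts and treatment components considered below, a model with an additive hazard is affine at all times if its errors are independent, or if its variables are non-negative and its mechanisms affine.
\end{prop}

\section{Causal inference}
\subsection{Causal validity}
Suppose that the model is affine at time $t$. Consider new mechanisms $\tilde q_k$, affine at $\Theta_k(t)$, with the same $\psi_{k,j}$ and $r_{k,j}$ for $j\ge1$ but possibly different intercepts $\tilde\phi_k$ and $\tilde r_{k,0}$. Put
\[
V_k(t)=\tilde r_{k,0}(\Theta_k(t))-r_{k,0}(\Theta_k(t)).
\]
The basic example is a \emph{shift}, which adds a constant $V_k$ to the value drawn from $q_k$. Then $V_k(t)=V_k$.

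\begin{thm}\label{thm:suff}
If the hazard is additive and the model is affine at time $t$, such an intervention changes the marginal hazard at $t$ by
\[
\beta_t\tr\{I-B(t)\}^{-1}V(t),
\]
where $B(t)$ contains the survivors' regression coefficients \eqref{reg}. This is the path sum \eqref{path}.
\end{thm}

For independent errors and shifts, $B(t)$ is constant, and we recover Theorem 1 and Proposition 1 of \citet{stroh}. Their mediated effect extends as well. If $X_j$ is made to respond as though $X_i$ had been raised by $\varepsilon$, and \eqref{aff} is valid at the raised value, then $V_j(t)=b_{j,i}(t)\varepsilon$. The effect is thus the sum over the paths beginning with $X_i\to X_j$.

\subsection{Path rules}\label{sec:rules}
We now drop all structure. The variables are non-negative, and the mechanisms are arbitrary kernels defined for all $x_{<k}\ge0$. Non-negativity is natural here, since a variable that can enter a hazard alone with a positive coefficient must be bounded below. The laws under consideration are the laws $P^V$ after shifts $V\ge0$.

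Let $h_t(x)$ be an arbitrary hazard, right-continuous in $t$. Assume that $X$ and $h_t(X)$ have finite second moments under each $P^V$, and that $X$ has a non-singular covariance matrix under $P$. We allow for a further additive cause of failure, so that
\begin{equation}\label{test}
\alpha_t=h_t(X)+\beta_t\tr X,
\end{equation}
where $\beta$ is any non-negative right-continuous step function with $\beta^k_t=0$ for $t<t_k$.

A \emph{path rule} assigns to each $\beta$ and $t$ a vector $c(t)$ and a strictly lower block triangular matrix $B(t)$. These may depend on the model in any way, but on $\beta$ only through its values before $t$. The rule is \emph{exact} if
\begin{equation}\label{exact}
\bar\alpha_t^V-\bar\alpha_t=\{\beta_t+c(t)\}\tr\{I-B(t)\}^{-1}V\qquad\text{for all }\beta,\ V\ge0,\ t<\tau .
\end{equation}
Any coefficients computed from $P_t$ and $h_t$ define a path rule. Dynamic path analysis is the rule in which $B(t)$ and $c(t)$ are the least squares slopes under $P_t$, of each variable on its predecessors and of $h_t(X)$ on the variables measured so far.

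\begin{thm}\label{thm:nec}
The following are equivalent.
\begin{enumerate}
\item[(a)] The hazard $h$ is additive and every mechanism is affine.
\item[(b)] Dynamic path analysis is exact.
\item[(c)] Some path rule is exact.
\end{enumerate}
Moreover, there is an exact rule with the same matrix $B(t)$ for all $\beta$ and $t$ if and only if $h$ is additive and the errors are independent.
\end{thm}

\subsection{Mediation}
Shifts may be hard to realise, so we next consider only interventions on treatment. Let $A\in\{0,1\}$ be randomised at time zero, with both values possible. Let $X_1,\dots,X_n$ be non-negative scalar mediators with mechanisms $q_k(\cdot\mid a,x_{<k})$. For $\mathbf a\in\{0,1\}^n$, let $P^{\mathbf a}$ be the law in which the $k$th mechanism receives the treatment component $a_k$. The hazard is $\beta_t^0+\beta_t^Aa_0+\beta_t\tr X$, and in the trial all components equal $A$.

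Assume overlap, meaning that $q_k(\cdot\mid0,x)$ and $q_k(\cdot\mid1,x)$ have the same null sets. All the $P^{\mathbf a}$ then have the same null sets. Assume also finite second moments, and a non-singular covariance matrix of $X$ in each arm. Treatment \emph{acts on} $X_k$ if $q_k(\cdot\mid0,x)$ and $q_k(\cdot\mid1,x)$ are not a.e.\ equal.

Let $b_{k,A}(t)$ and $b_{k,j}(t)$ be the least squares coefficients of $X_k$ on $(A,X_{<k})$, with an intercept, among the survivors in the trial. To the paths beginning with $A\to X_k$, dynamic path analysis assigns the effect
\begin{equation}\label{claim}
b_{k,A}(t)\,\beta_t\tr\{I-B(t)\}^{-1}e_k ,
\end{equation}
where $e_k$ is the $k$th unit vector.

\begin{thm}\label{thm:comp}
(a) If each mechanism is affine in $(a,x_{<k})$, then switching $a_k$ from $0$ to $1$ changes the marginal hazard by \eqref{claim}, whatever the values of the other components.

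(b) Suppose that treatment acts on each of $X_1,\dots,X_{n-1}$. Suppose that for each $k$ there is one setting of the other components at which \eqref{claim} is the effect of switching $a_k$, for all $t$ and all hazards whose coefficients are non-negative step functions. Then each mechanism is affine in $(a,x_{<k})$.
\end{thm}

The first assumption in (b) cannot be omitted. Let $X_1$ be unaffected by treatment and $X_2=f(X_1)+W$, where the law of $W$ depends on the treatment only. Then $X_1$ is independent of $A$ among the survivors, and \eqref{claim} is correct for every $f\ge0$.

\subsection{Markov processes}
Let $X(s)$ be a c\`adl\`ag Markov process on $\R_+^d$ that can be started from any state at any time. An \emph{impulse} $v\ge0$ at time $s$ adds $v$ to $X(s)$, after which the process continues from its new state. Assume that $E\sup_s|X(s)|<\infty$, with or without impulses. The process is \emph{affine} if $-\log E[e^{-u\tr X(s')}\mid X(s)=x]$ is affine in $x\ge0$ for all $s<s'$ and $u\ge0$. Square-root diffusions and branching processes with immigration in continuous state space are examples \citep{dfs}.

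\begin{thm}\label{thm:markov}
(a) Let $X$ be affine and let the hazard be $\beta^0_t+\beta_t\tr X(t)$, with bounded non-negative coefficients. Take any times $s_1<\dots<s_n=t$. Among the survivors at $t$, the conditional mean of $X(s_k)$ given $X(s_1),\dots,X(s_{k-1})$ is a constant plus $b_k(t)X(s_{k-1})$, for a matrix $b_k(t)$. An impulse $v$ at $s_1$ changes the marginal hazard at $t$ by
\[
\beta_t\tr b_n(t)\cdots b_2(t)\,v .
\]
(b) Conversely, suppose that for $s<s'$ the pair $X(s),X(s')$, with impulses as shifts and $h=0$, satisfies the assumptions of Section~\ref{sec:rules} and has an exact path rule. Then the transition mechanism from $s$ to $s'$ is affine.
\end{thm}

Expanding the matrix product gives one term for each route through the coordinates, so feedback between mediators is allowed. The formula is exact however coarse the grid, although the hazard depends on the process between the grid points.

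\subsection{Recurrent events}
An event $\xi$ consists of a time in $[0,\tau)$ and one of $d$ types, and $\dd\xi$ denotes Lebesgue measure summed over types. The mediator $Z$ is a random finite set of events. Its intensity $\lambda(\xi\mid z)$ is an arbitrary measurable function of $\xi$ and of the events of $z$ strictly before $\xi$, subject to $0<\lambda(\xi\mid z)\le C(1+|z|)$. For histories, a.e.\ refers to Lebesgue measure for each fixed number of events, the empty history having mass one. The hazard is
\[
\alpha_t=\beta_t^0+\sum_{\zeta\in Z}\beta_t(\zeta),
\]
with bounded non-negative coefficients and $\beta_t(\zeta)=0$ for $\zeta$ after $t$. The intervention inserts one extra event $\eta$, which enters both the intensity and the hazard.

A path rule now assigns a bounded kernel $g_t(\xi,\zeta)$, which vanishes unless $\zeta$ precedes $\xi$ and depends on $\beta$ only through its values before $t$. It is exact if, for all $\beta$, $t$ and $\eta$,
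\begin{equation}\label{dyson}
\bar\alpha^\eta_t-\bar\alpha_t=\beta_t(\eta)+\sum_{p\ge1}\int\!\cdots\!\int\beta_t(\xi_p)g_t(\xi_p,\xi_{p-1})\cdots g_t(\xi_1,\eta)\,\dd\xi_1\cdots\dd\xi_p .
\end{equation}

\begin{thm}\label{thm:hawkes}
(a) Suppose that $Z$ is a linear Hawkes process, that is,
\begin{equation}\label{hawkes}
\lambda(\xi\mid z)=\mu(\xi)+\sum_{\zeta\in z}g(\xi,\zeta),
\end{equation}
where $g\ge0$ is bounded and vanishes unless $\zeta$ precedes $\xi$. Among the survivors at $t$, the events up to $t$ again form a linear Hawkes process, and its kernel $g_t$ is an exact path rule.

(b) If an exact path rule exists, then $\lambda$ has the form \eqref{hawkes} a.e.
\end{thm}

\section*{Proofs}
We repeatedly use two standard facts. The Laplace transform of a finite signed measure on $\R_+^d$ is analytic on $(0,\infty)^d$, and its values on a non-empty open subset determine the measure.

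\begin{lem}\label{lem:cont}
Let $q_k$ be a mechanism for a non-negative variable, and let $f$ be a real function of $x=x_{<k}$. Suppose that $f(x)+\kappa_k(u\mid x)$ is a.e.\ affine in $x$ for each $u$ in a non-empty open set $O\subset(0,\infty)^{d_k}$. Then $f$ is a.e.\ affine, and $q_k$ is affine at every $u\in\R^{d_k}$ for which \eqref{fin} holds a.e., in particular at every $u\ge0$.
\end{lem}
\begin{proof}
Let \eqref{fin} hold a.e.\ at $u^*$. Remove one negligible set so that, on the remaining set $S$, the assumption holds for a countable dense subset of $O$ and \eqref{fin} holds at $0$ and $u^*$. Choose $x^0,\dots,x^p\in S$ forming an affine basis of the affine hull of $S$, with barycentric coordinates $\ell_i(x)$. Put $\mathcal DG(x)=G(x)-\sum_i\ell_i(x)G(x^i)$. A function $G$ is affine on $S$ if and only if $\mathcal DG=0$ on $S$.

Fix $x\in S$. The function $u\mapsto\mathcal D\kappa_k(u\mid x)$ is continuous on $\R_+^{d_k}$, analytic in the interior, and equal to $-\mathcal Df(x)$ on a dense subset of $O$. It is therefore constant, and the constant is its value $0$ at $u=0$. In particular $\mathcal Df=0$. The same function is analytic on $u^*+(0,\infty)^{d_k}$, which overlaps the open orthant, so it vanishes there together with its gradient. That gradient is $\mathcal D$ applied to the mean of $q_k^u$. Letting $u\downarrow u^*$ and using dominated convergence gives both identities in \eqref{aff}.
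\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
We suppress $t$ in $\theta_k$ and $\Theta_k$. By \eqref{aff} and \eqref{rec},
\[
\sum_k\theta_k\tr x_k=\sum_k\{\Theta_k\tr x_k-\kappa_k(\Theta_k\mid x_{<k})\}+\sum_k\phi_k(\Theta_k)\qquad\text{a.e.}
\]
Hence $e^{-\Lambda_t(x)}P(\dd x)$ is a constant multiple of the probability measure $\prod_kq_k^{\Theta_k}(\dd x_k\mid x_{<k})$. This measure is thus $P_t$, and \eqref{reg} follows from \eqref{aff}.

For the last assertion we argue backwards in $k$. Suppose that $q_l$ is affine at $\Theta_l$ for all $l>k$. Integrating $X_n,\dots,X_{k+1}$ out of $e^{-\Lambda_t}$ leaves $\exp(-\Theta_k\tr x_k)$ times a positive function of $x_{<k}$. Since $\Lambda_t\ge0$, we have $E[(1+|X_k|)e^{-\Lambda_t}]<\infty$, so \eqref{fin} holds almost surely at $u=\Theta_k$. The argument applies under each law considered, because these laws share the slopes $\psi_{l,j}$, and a shift does not affect \eqref{fin}. For independent errors nothing more is needed. For non-negative variables, apply Lemma~\ref{lem:cont} with $f=0$.
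\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
The recursion \eqref{rec} does not involve the intercepts, so the $\Theta_k(t)$ are the same after the intervention. Proposition~\ref{prop} applies to both laws. Taking expectations in \eqref{reg} gives
\[
E_tX=b_0(t)+B(t)E_tX,\qquad \tilde E_tX=b_0(t)+V(t)+B(t)\tilde E_tX ,
\]
where $b_0(t)$ collects the $b_{k,0}(t)$. Therefore
\begin{equation}\label{means}
\tilde E_tX-E_tX=\{I-B(t)\}^{-1}V(t).
\end{equation}
Multiplication by $\beta_t\tr$ gives the change in the marginal hazard. Expanding $(I-B)^{-1}=I+B+\dots+B^{n-1}$ gives the path sum.
\end{proof}

For Theorem~\ref{thm:nec} we need the following lemma. Its hypothesis expresses the triangular form of a path rule.

\begin{lem}\label{lem:rigid}
Let $H\ge0$ be a finite measurable function of $X=(X_1,\dots,X_m)$, and put $F_V(\theta)=-\log E^V\exp\{-H(X)-\theta\tr X\}$. Suppose that there are functions $\gamma_i$ such that, for all $V\ge0$ and $\theta>0$,
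\begin{equation}\label{tri}
F_V(\theta)-F_0(\theta)=\sum_{i\le m}V_i\tr\{\theta_i+\gamma_i(\theta_{i+1},\dots,\theta_m)\}.
\end{equation}
Then $H$ is a.e.\ affine and $q_1,\dots,q_m$ are affine.
\end{lem}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Note that $\gamma_m$ is a constant. Put $G(x)=H(x)-\gamma_m\tr x_m$. Fix $V_1,\dots,V_{m-1}$, and let $Q$ be the law with these shifts and $V_m=0$. Comparing \eqref{tri} for $V_m=v$ and $V_m=0$ gives
\[
E_Q\big[e^{-H(X_{<m},X_m+v)}e^{-\theta\tr X}\big]=e^{-\gamma_m\tr v}E_Q\big[e^{-H(X)}e^{-\theta\tr X}\big]\qquad\text{for all }\theta>0 .
\]
By uniqueness of Laplace transforms, for every $v\ge0$,
\begin{equation}\label{inc}
G(X_{<m},X_m+v)=G(X)\qquad Q\text{-almost surely}.
\end{equation}
By Fubini's theorem, for $Q$-almost every $(x_{<m},y)$ the function $G(x_{<m},\cdot)$ equals $G(x_{<m},y)$ Lebesgue-almost everywhere on $y+\R_+^{d_m}$. Any two translated orthants overlap in a set of positive measure. Hence, for almost every $x_{<m}$, the function $G(x_{<m},\cdot)$ is almost surely constant under $q_m(\cdot\mid x_{<m})$. The constant is $f(x_{<m})=\int G(x_{<m},y)q_m(\dd y\mid x_{<m})$, where we set $f=0$ if the integral is not finite. The function $f$ does not depend on the shifts. Using \eqref{inc} once more, we obtain, outside a negligible set,
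\[
H(x)=f(x_{<m})+\gamma_m\tr x_m .
\]

Now fix $\theta_m>0$ with $u=\theta_m+\gamma_m>0$, take $V_m=0$, and integrate out $X_m$. Then \eqref{tri} holds for the first $m-1$ variables, with $H$ replaced by
\[
-\log\int e^{-H(x_{<m},y)-\theta_m\tr y}q_m(\dd y\mid x_{<m}).
\]
This function is finite and non-negative, and it equals $f+\kappa_m(u\mid\cdot)$ a.e. By induction it is a.e.\ affine, and $q_1,\dots,q_{m-1}$ are affine. As $u$ ranges over an open set, Lemma~\ref{lem:cont} shows that $f$ and $q_m$ are affine. Hence so is $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Assume (a). The hazard \eqref{test} is additive, and by Proposition~\ref{prop} the model is affine at all times. The regressions fitted under $P_t$ are then correctly specified. Their coefficients are unique, because $P_t$ is equivalent to $P$ and so has a non-singular covariance matrix. Theorem~\ref{thm:suff} gives (b). Clearly (b) implies (c).

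Assume (c). Fix $t$, and keep only the $m$ variables with $t_k<t$. The function $H_t=\int_0^th_s\,\dd s$ depends on these alone, and is constant if $m=0$. For $m\ge1$ and $\theta>0$, choose $\beta$ to be zero before $t_m$ and constant on $[t_m,t)$, with integral $\theta$. Define $F_V$ as in Lemma~\ref{lem:rigid}, with $H=H_t$. Then
\[
F_V(\theta)-F_0(\theta)=\int_0^t(\bar\alpha_s^V-\bar\alpha_s)\,\dd s .
\]
By \eqref{exact} this is linear in $V$, say equal to $\sum_iV_i\tr C_i(\theta)$.

We may choose $\beta_t\ge0$ freely without changing $P_t$, $P_t^V$, $c(t)$ or $B(t)$. Comparing the coefficients of $\beta_t$ on the two sides of \eqref{exact} gives
\begin{equation}\label{grad}
\nabla(F_V-F_0)(\theta)=E_t^VX-E_tX=\{I-B(t)\}^{-1}V .
\end{equation}
The last matrix is lower block triangular, with identity blocks on the diagonal. Thus $\partial C_i/\partial\theta_j$ is zero for $j<i$ and the identity for $j=i$, which is \eqref{tri}.

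By Lemma~\ref{lem:rigid}, $H_t$ is a.e.\ affine, and taking $t>t_n$ shows that all mechanisms are affine. Outside one negligible set, $H_t$ is affine for all rational $t$, and hence by continuity for all $t$. So is its right derivative $h_t$. This proves (a).

For the last assertion, sufficiency follows from Theorem~\ref{thm:suff}. Conversely, suppose that a rule with constant blocks $b_{k,j}$ is exact, so that (a) holds. Comparing \eqref{means} and \eqref{grad} for $t>t_n$ gives $r_{k,j}(\Theta_k(t))=b_{k,j}$. If $\theta_k$ varies while the later blocks stay fixed, $\Theta_k(t)$ covers an open subset of $(0,\infty)^{d_k}$. On this set the gradient in $u$ of
\[
\kappa_k(u\mid x)-u\tr\sum_{j<k}b_{k,j}x_j
\]
is a.e.\ free of $x$. By analyticity and $\kappa_k(0\mid x)=0$, the function itself is a.e.\ free of $x$ for all $u\ge0$. It determines the conditional law of $X_k-\sum_jb_{k,j}X_j$, so the errors are independent.
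\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
(a) The component $a_k$ enters only the intercepts in \eqref{aff}, so the $\Theta_k(t)$ are the same for all $\mathbf a$. By Proposition~\ref{prop}, the survivors' regressions of $X_k$ in the two arms are linear with common slopes, and their intercepts differ by $b_{k,A}(t)$. Switching $a_k$ is therefore an intervention of the kind in Theorem~\ref{thm:suff}, with $V(t)=b_{k,A}(t)e_k$.

(b) It is enough to show that $q_n$ is affine. For an earlier mechanism we use hazards that do not involve the later variables, and discard those variables. Fix $t>t_n$. The integrated coefficient $\theta$ of $X$ can be any point of $(0,\infty)^n$. For fixed $\theta$, varying $\beta^A$ varies the fraction $\pi$ of treated survivors over an interval. We write $\partial_j=\partial/\partial\theta_j$.

\emph{Step 1: the coefficients do not depend on $\pi$.} Put $K_{\mathbf a}(\theta)=-\log E^{\mathbf a}e^{-\theta\tr X}$, so that $\nabla K_{\mathbf a}$ is the mean among the survivors. Let $D_k$ be the change in $K_{\mathbf a}$ when $a_k$ is switched, at the given setting of the other components. Since $\beta_t$ can be chosen freely, the assumption says that
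\[
\nabla D_k=b_{k,A}\,Re_k,\qquad R=(I-B)^{-1}.
\]
Hence $D_k$ depends only on $\theta_k,\dots,\theta_n$, and $b_{k,A}=\partial_kD_k$. For $k<n$, the analytic function $\partial_kD_k$ is not identically zero. Otherwise $D_k$ would be constant, hence zero, and treatment would not act on $X_k$. We may therefore restrict $\theta$ to an open box on which $b_{k,A}\ne0$ for all $k<n$.

On this box $Re_k=\nabla D_k/\partial_kD_k$ for $k<n$, and $Re_n=e_n$. So $B$ is a smooth function of $\theta$ that does not depend on $\pi$. Column $i$ of $R^{-1}$ is determined by columns $i,\dots,n$ of $R$. It follows that $b_{k,i}$ depends only on $\theta_i,\dots,\theta_n$.

Let $\mu^a$ and $\Sigma^a$ be the mean and covariance matrix of $X$ among the survivors in arm $a$. Then $\partial_j\mu^a=-\Sigma^ae_j$, and $\Sigma^a$ is positive definite. Let $w^k$ be row $k$ of $I-B$, written as a column. The normal equations are
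\[
(w^k)\tr(\mu^1-\mu^0)=b_{k,A},\qquad e_j\tr\{(1-\pi)\Sigma^0+\pi\Sigma^1\}w^k=0\quad(j<k).
\]
As they hold for an interval of values of $\pi$,
\begin{equation}\label{normal}
e_j\tr\Sigma^aw^k=0\qquad(j<k,\ a=0,1).
\end{equation}

\emph{Step 2: the last regression depends only on $\theta_n$.} Write $w=w^n$ and $c^a=w\tr\mu^a$. By \eqref{normal},
\begin{equation}\label{env}
\partial_jc^a=(\partial_jw)\tr\mu^a\qquad(j<n).
\end{equation}
We show by induction on $j<n$ that $\partial_jw=0$, and hence that $\partial_jc^a=0$. Suppose that this holds for all $i<j$, and put $z=\partial_jw$. By Step 1, the entries of $z$ after the $j$th vanish. Differentiate \eqref{env} with respect to $\theta_i$, for $i<j$. Since $\partial_ic^a=0$ and $\partial_iw=0$, this gives $e_i\tr\Sigma^az=0$.

The vector $z-z_jw^j$ is thus supported on the first $j-1$ coordinates and, by \eqref{normal}, annihilated by the leading $(j-1)\times(j-1)$ block of $\Sigma^a$. So $z=z_jw^j$. Now $c^1-c^0=b_{n,A}=\partial_nD_n$ depends only on $\theta_n$. Subtracting \eqref{env} for the two arms yields
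\[
0=z\tr(\mu^1-\mu^0)=z_jb_{j,A}.
\]
Since $b_{j,A}\ne0$, we get $z=0$.

\emph{Step 3: the mechanism is affine.} Fix $\theta_n=u$. By Step 2, in arm $a$,
\[
E\big[\{w(u)\tr X-c^a(u)\}e^{-\theta\tr X}\big]=0
\]
for all $(\theta_1,\dots,\theta_{n-1})$ in an open box. Uniqueness of Laplace transforms gives, a.e.,
\[
\partial_u\kappa_n(u\mid a,x)=c^a(u)+\sum_{i<n}b_{n,i}(u)x_i .
\]
By taking rational $u$ and using continuity, this holds for all $u$ in an interval, outside one negligible set. Integrating from a fixed $u_0$ shows that $\kappa_n(u\mid a,x)-\kappa_n(u_0\mid a,x)$ is affine in $(a,x)$. Lemma~\ref{lem:cont} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
(a) Put $s_0=0$, $J_k=\int_{s_{k-1}}^{s_k}\beta_s\tr X(s)\,\dd s$ and $Y_k=(X(s_k),J_k)$. For $k\ge2$, the mechanism of $Y_k$ depends on the past only through $X(s_{k-1})$. We claim that it is affine.

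The slopes in the definition of an affine process are non-negative, because the function there is non-negative on all of $\R^d_+$. We can therefore condition backwards through any finite set of times in $(s_{k-1},s_k]$. This shows that the conditional log-Laplace transform of the values at those times, at non-negative arguments, is affine in $X(s_{k-1})$. Approximate $J_k$ by replacing $X(s)$ with its value at the next point of a fine grid. The approximations converge because the paths are c\`adl\`ag. By bounded convergence the log-Laplace transforms converge to a finite limit, which is again affine. This proves the claim.

Now $\Lambda_t$ is a constant plus $\sum_kJ_k$, and $\alpha_t$ is affine in $Y_n$. The proofs of Proposition~\ref{prop} and Theorem~\ref{thm:suff} use nothing about the hazard except that $\Lambda_t\ge0$ and $\alpha_t$ are affine in the variables. They therefore apply to $Y_1,\dots,Y_n$. The impulse is a shift of the first block of $Y_1$, and \eqref{means} gives the stated product.

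(b) This is the implication from (c) to (a) in Theorem~\ref{thm:nec}, with $n=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hawkes}]
The bound on $\lambda$ ensures that $Z$ is non-explosive and has finite mean. We use the standard likelihood formula \citep{abgk}: on a bounded time interval, a non-explosive process with intensity $\lambda$ has density $\prod_{\xi\in z}\lambda(\xi\mid z)\exp\{-\int\lambda(\xi\mid z)\,\dd\xi\}$.

(a) Consider only events up to time $t$, and put $\theta(\zeta)=\int_0^t\beta_s(\zeta)\,\dd s$. The equation
\[
\Theta(\zeta)=\theta(\zeta)+\int g(\xi,\zeta)\{1-e^{-\Theta(\xi)}\}\,\dd\xi
\]
has a bounded non-negative solution, obtained by monotone iteration from zero. Let $z^+$ be $z\cup\{\eta\}$ after the intervention and $z$ without it. Summing the equation over $z^+$ gives
\[
\sum_{\zeta\in z^+}\theta(\zeta)=\sum_{\zeta\in z^+}\Theta(\zeta)-\int\{\lambda(\xi\mid z^+)-\mu(\xi)\}\{1-e^{-\Theta(\xi)}\}\,\dd\xi .
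\]
Multiplying the density by $\exp\{-\sum_{z^+}\theta\}$ therefore gives a constant times
\[
\prod_{\xi\in z}e^{-\Theta(\xi)}\lambda(\xi\mid z^+)\ \exp\Big\{-\int e^{-\Theta(\xi)}\lambda(\xi\mid z^+)\,\dd\xi\Big\}.
\]
With or without the intervention, the survivors thus have intensity $e^{-\Theta}\lambda$. This is of Hawkes form, with $g_t(\xi,\zeta)=e^{-\Theta(\xi)}g(\xi,\zeta)$. The change $\delta(\xi)$ in their mean intensity satisfies
\[
\delta(\xi)=g_t(\xi,\eta)+\int g_t(\xi,\zeta)\delta(\zeta)\,\dd\zeta .
\]
This is a Volterra equation with a bounded kernel, so $\delta$ is given by its Neumann series. The effect on the marginal hazard is $\beta_t(\eta)+\int\beta_t(\xi)\delta(\xi)\,\dd\xi$, which is \eqref{dyson}.

(b) Fix $\sigma<t<\tau$ and an event $\eta$ at a time $r<\sigma$. Any bounded $\theta\ge0$ vanishing after $\sigma$ equals $\int_0^t\beta_s\,\dd s$ for an admissible $\beta$. Let $F(\theta)$ and $F_\eta(\theta)$ be $-\log E\exp\{-\sum_Z\theta\}$ without and with the intervention, where $Z$ does not include $\eta$.

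Add to $\beta_t$ a bounded function $\gamma\ge0$ supported before $r$. The right side of \eqref{dyson} does not change, so $E_t^\eta\sum_Z\gamma=E_t\sum_Z\gamma$. In other words, the derivative of $F_\eta-F$ in the direction $\gamma$ vanishes. Hence $F_\eta-F$ does not depend on the values of $\theta$ before $r$.

Fix $\theta$ on $(r,\sigma]$, and let $L(z)$ be the conditional expectation of $\exp\{-\sum_{Z\cap(r,\sigma]}\theta\}$ given the history $z$ on $[0,r]$. The set $Z^-$ of events before $r$ has the same law with and without the intervention. We have therefore shown that the ratio
\[
E\big[e^{-\sum_{Z^-}\gamma}L(Z^-\cup\{\eta\})\big]\Big/E\big[e^{-\sum_{Z^-}\gamma}L(Z^-)\big]
\]
does not depend on $\gamma$. A finite measure on histories is determined by its Laplace functional, and $Z^-$ has a positive density. So $L(z\cup\{\eta\})/L(z)$ is a.e.\ constant. Since the empty history has positive mass,
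\begin{equation}\label{cross}
L(z\cup\{\eta\})L(\emptyset)=L(z)L(\{\eta\})\qquad\text{for a.e.\ $z$ before $r$.}
\end{equation}

Take $\theta=-\log(\varepsilon\varphi)$ on $(r,\sigma]$, where $0<\varepsilon<1$ and $1/2\le\varphi\le1$. Separating the cases of no event, one event and more events gives
\[
L(z)=\exp\Big\{-\int\lambda(\xi\mid z)\,\dd\xi\Big\}\Big\{1+\varepsilon\int\varphi(\xi)\rho(\xi\mid z)\,\dd\xi+O(\varepsilon^2)\Big\}.
\]
Here the integrals are over $(r,\sigma]$, and
\[
\rho(\xi\mid z)=\lambda(\xi\mid z)e^{-D(\xi,z)},\qquad D(\xi,z)=\int\{\lambda(\xi'\mid z\cup\{\xi\})-\lambda(\xi'\mid z)\}\,\dd\xi' ,
\]
the last integral being over the $\xi'$ after $\xi$ and up to time $\sigma$. Use \eqref{cross} for rational $\varepsilon$ and for a countable family of $\varphi$ that separates integrable functions. The terms of order zero give
\[
D(\eta,z)=D(\eta,\emptyset)\qquad\text{for every $\eta$ and a.e.\ $z$ before $\eta$.}
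\]
The terms of order one give, for a.e.\ $z$ and $\xi$,
\[
\rho(\xi\mid z\cup\{\eta\})-\rho(\xi\mid z)=\rho(\xi\mid\{\eta\})-\rho(\xi\mid\emptyset).
\]
Apply the first of these identities with $\xi$ in place of $\eta$. By Fubini's theorem, for a.e.\ $(z,\eta,\xi)$ all four exponential factors in the second identity equal $e^{-D(\xi,\emptyset)}$. Consequently
\[
\lambda(\xi\mid z\cup\{\eta\})-\lambda(\xi\mid z)=\lambda(\xi\mid\{\eta\})-\lambda(\xi\mid\emptyset)=:g(\xi,\eta)
\]
for a.e.\ $z$, $\eta$ and $\xi$ in this time order. Adding the events of a history one at a time, and letting $\sigma\uparrow\tau$, gives \eqref{hawkes} a.e., with $\mu=\lambda(\cdot\mid\emptyset)$. The kernel $g$ is bounded by $2C$. It is a.e.\ non-negative, because otherwise histories with sufficiently many events would have negative intensity on a set of positive measure.
\end{proof}

\end{document}
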